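\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{\vspace{-1cm}\bf Uniqueness and minimality of the Unruh vacuum\\ for a uniformly accelerated reference frame\\ and for Schwarzschild and Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It was recently argued that the theory providing the Unruh vacuum of a four-dimensional Schwarzschild black hole violates the canonical commutation relations, and that the form of its modes on the horizon is unjustified. We locate the term omitted in that argument and then prove that there is no alternative to the Unruh vacuum. For a massless scalar field on a Schwarzschild or subextremal Kerr black hole, it is the only stationary Fock vacuum that is regular on the future horizon. It is also the lowest state: in every state regular on the horizon, stationary or not, the long-time average of the smeared two-point function is at least its Unruh value. No condition at infinity is imposed. It follows that the Unruh vacuum minimizes the time-averaged energy density among Hadamard states, and that no stationary Hadamard state of a Schwarzschild black hole has a luminosity above Hawking's. For a uniformly accelerated observer in four-dimensional Minkowski spacetime, the smeared energy density is asymptotically nonnegative in every state that is Hadamard across the horizon.
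\end{abstract}

\tableofcontents

\section{Introduction}
The Unruh vacuum \cite{Unruh} is the standard description of Hawking radiation \cite{Hawking} on an eternal black hole. It is built from two families of modes. The modes of the first family have positive frequency with respect to the Kruskal--Szekeres coordinate $U$ on the past horizon, and those of the second have positive frequency with respect to the advanced time at past null infinity.

This construction was recently criticized by Smolyakov \cite{Smolyakov} for a massless scalar field in four dimensions. He argued that for a Schwarzschild black hole it violates the canonical commutation relations. He suggested that the correct modes on the horizon may differ from $e^{-i\omega U}$, and left open which Fock space should be used. He also argued, by counting modes, that a uniformly accelerated reference frame in four dimensions admits no analogue of the Unruh vacuum.

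The first of these claims cannot be correct. The Unruh vacuum was constructed rigorously outside a Schwarzschild black hole by Dimock and Kay \cite{DK}. Dappiaggi, Moretti and Pinamonti \cite{DMP} extended it through the future horizon and proved that it is a Hadamard state, and H\"afner and Klein \cite{HK} have now done so for all subextremal Kerr black holes. We identify the term missing in \cite{Smolyakov} in Section~\ref{secCCR}. Existence theorems, however, do not tell us whether some other choice of modes would do equally well.

The known answers to this question are partial. Kay and Wald \cite{KW}, and Kay \cite{Kay}, showed that invariance and the Hadamard condition fix a state on a subalgebra attached to the horizon. This does not determine the modes coming from infinity. Fredenhagen and Haag \cite{FH} derived the late-time radiation seen by a distant detector from the Hadamard condition at the horizon. The closest result is the recent one of Gralla, Mizuno and Salamat \cite{GMS}. At a physical level of rigor, they show that a state outside a Schwarzschild black hole approaches the Unruh vacuum if it is Hadamard on the horizon, tends to the Minkowski vacuum at infinity, and has rapidly decaying spacelike correlations. They obtain a uniqueness statement as a corollary.

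In the present paper all conditions at infinity are dropped. The following results are proved.
\begin{enumerate}
\item In every state regular on the future horizon, the long-time average of the smeared two-point function is bounded below by that of the Unruh vacuum (Theorem~\ref{thmain}). The state need not be stationary or quasi-free.
\item The Unruh vacuum is pure, and it is the only stationary Fock vacuum regular on the future horizon (Theorem~\ref{thunique}).
\item In every Hadamard state, the long-time average of the smeared energy density is at least its Unruh value, outside the black hole as well as inside (Theorem~\ref{thenergy}).
\item For a Schwarzschild black hole, Hawking's luminosity is the largest possible in a stationary Hadamard state, and the cases of equality are determined (Theorem~\ref{thlum}).
\end{enumerate}
The bounds are sharp, since the Unruh vacuum attains them. The first three results also hold for Kerr black holes, and for a uniformly accelerated frame with the Minkowski vacuum in place of the Unruh vacuum.

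Some of this is suggested by earlier work. If uncorrelated incoming particles are added to the Unruh vacuum, the black hole absorbs some of them \cite{BM,PW}. In a two-dimensional model, the Unruh vacuum was observed to have the lowest energy density among the regular stationary stress tensors considered in \cite{Hofmann}. Purity of the Unruh vacuum is known for massless fermions on Kerr \cite{GHW}. What is new here is that the bounds hold for all states, whatever their correlations and their growth at infinity. They should also be compared with the quantum energy inequalities \cite{Fewster,FP}, whose long-time limit is set by the Rindler or Boulware ground state. Regularity on the horizon replaces this ground state by the Minkowski or Unruh vacuum.

Section~\ref{secsetup} fixes the setting and states the results that are used without proof. Section~\ref{secCCR} deals with the commutation relations, and Section~\ref{secmain} contains the general theorems. They are applied to an accelerated frame in Section~\ref{secRindler} and to black holes in Section~\ref{secBH}. Two technical arguments are given in the appendices.

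\section{Setup}\label{secsetup}
\subsection{Spacetimes}
The signature is $(+,-,-,-)$. We treat three globally hyperbolic spacetimes together. Each has the form
\begin{equation}
N=\{(U,V,y)\in\mathbb{R}^{2}\times\Sigma:\ UV<c\},\qquad 0<c\le\infty,
\end{equation}
and in each the boosts $(U,V,y)\to(e^{-\kappa t}U,e^{\kappa t}V,y)$ are isometries.
\begin{itemize}
\item Minkowski spacetime, with $U=T-X$, $V=T+X$ and $\Sigma=\mathbb{R}^{2}$. Here $\kappa$ is the acceleration of the frame.
\item Kruskal--Szekeres spacetime, with $\Sigma=S^{2}$ and $\kappa=1/(2r_{s})$. In the exterior $U=-\kappa^{-1}e^{-\kappa u}$ and $V=\kappa^{-1}e^{\kappa v}$, where $u=t-r_{*}$ and $v=t+r_{*}$.
\item The Kruskal extension of a subextremal Kerr black hole up to the inner horizons, with co-rotating angular coordinates $y\in S^{2}$ and surface gravity $\kappa$ (see Appendix~C of \cite{GHW}).
\end{itemize}
Boost invariance forces the metric at $U=V=0$ to have the form $2g_{UV}dUdV-\gamma$, where $\gamma$ is a Riemannian metric on $\Sigma$. We write $dA$ for its area element. The vectors $\partial_{U}$ and $\partial_{V}$ are future directed there, and the surfaces $U=0$ and $V=0$ are null.

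Time translations act as
\begin{equation}
\tau_{t}(U,V,y)=(e^{-\kappa t}U,\,e^{\kappa t}V,\,\rho_{t}y).
\end{equation}
For Kerr, $\rho_{t}$ is the rotation by the angle $-\Omega_{H}t$, with $\Omega_H$ the angular velocity of the horizon. In the other two cases it is the identity. We put $f_{t}=f\circ\tau_{-t}$, and call \emph{stationary} anything that is invariant under $\tau_{t}$.

The field is quantized on
\begin{equation}
M=\{V>0\}\subset N.
\end{equation}
This causally convex region consists of the exterior $U<0$, the future horizon $U=0$ and the interior $U>0$. Its boundary $V=0$ is the complete past horizon.

Let $G=G_{ret}-G_{adv}$ be the difference of the Green operators of $\Box$ on $N$. We will use the following classical property, which is checked in Appendix~B.
\begin{itemize}
\item[\bf(B)] For $f\in C_{0}^{\infty}(M)$, the solution $Gf$ is bounded on every set $\{0\le V\le V_{1},\ |UV|\le\delta\}$ with $\delta<c$.
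\end{itemize}

\subsection{States}
The smeared real field $\phi(f)$, with complex $f\in C_{0}^{\infty}(M)$, obeys $\phi(f)^{\dagger}=\phi(\bar f)$, $\phi(\Box f)=0$ and the canonical commutation relations. A state is a positive normalized linear functional $\langle\,\cdot\,\rangle$ on polynomials in the field, whose two-point function is a distribution. We write the two-point function as a positive Hermitian form,
\begin{equation}
Q(f,h)=\langle\phi(f)^{\dagger}\phi(h)\rangle,\qquad Q(f)=Q(f,f)\ge0.
\end{equation}
The commutation relations give
\begin{equation}\label{CCR}
Q(f,h)-Q(\bar h,\bar f)=C(f,h),\qquad C(f,h)=-i\int\bar f\,Gh\;d\mathrm{vol}.
\end{equation}
Conversely, every continuous positive form that obeys \eqref{CCR} and the field equation defines a quasi-free state through Wick's theorem. A \emph{Fock vacuum} is a pure quasi-free state. This is the kind of state obtained by expanding the field in a complete orthonormal set of modes on $M$.

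We need two standard properties of Hadamard states, both of which follow from their wavefront set \cite{Radzikowski}. First, the two-point functions of two Hadamard states differ by a smooth, real, symmetric solution of the field equation in both arguments. Second, let $S$ be a real function such that $dS$ is nowhere zero and nowhere a past-directed null covector on the support of $\chi\in C_{0}^{\infty}(M)$. Then
\begin{equation}\label{decay}
Q(\chi e^{i\xi S})=O(\xi^{-\infty}),\qquad\xi\to+\infty.
\end{equation}
The estimate is uniform for $\chi$ in bounded sets of test functions and $S$ in compact families.

The first two theorems require much less than the Hadamard property. We call $Q$ \emph{regular on the horizon} if some cross-section $\{U=0,\ V=V_{0}\}$, $V_0>0$, has a neighborhood $\mathcal{O}$ such that \eqref{decay} holds with $S=U$, uniformly for $\chi$ in bounded subsets of $C_{0}^{\infty}(\mathcal{O})$. The covector $dU$ is future directed on the horizon. Hence a state that is Hadamard near a single cross-section is regular on the horizon.

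\subsection{The Unruh vacuum}
For $f\in C_{0}^{\infty}(M)$, let
\begin{equation}
b_{f}(U,y)=Gf(U,0,y)=\int\limits_{-\infty}^{\infty}\hat b_{f}(\xi,y)\,e^{-i\xi U}d\xi
\end{equation}
be the value of $Gf$ on the past horizon. The Fourier transform is understood in the sense of distributions. Define
\begin{equation}\label{QH}
Q_{H}(f)=4\pi\int\limits_{0}^{\infty}\xi\,d\xi\int\limits_{\Sigma}|\hat b_{f}(\xi,y)|^{2}dA.
\end{equation}
For a black hole, define $Q_{\infty}$ by the same formula at past null infinity. That is, replace $b_{f}$ by $\lim rGf$, $U$ by $v$, and $dA$ by $d\Omega$. We use the following existence theorem.
\begin{itemize}
\item[\bf(U)] The forms $Q_{H}$ and $Q_{\infty}$ are finite, and
\begin{equation}\label{QU}
Q_{U}=Q_{H}+Q_{\infty}
\end{equation}
is the two-point function of a stationary quasi-free Hadamard state on $M$, the Unruh vacuum.
\end{itemize}
For Schwarzschild this is the main result of \cite{DMP}. For Kerr it is the spin-zero case of \cite{HK}, on which only our statements about Kerr depend. For Minkowski spacetime we set $Q_{\infty}=0$, and we check in Section~\ref{secRindler} that (U) then holds with $Q_{U}$ the Minkowski vacuum.

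Both terms in \eqref{QU} are positive and stationary. They are continuous because they are bounded by $Q_{U}$. Time translations shift $v$, so that
\begin{equation}\label{spec}
Q_{\infty}(f,f_{t})=\int\limits_{(0,\infty)}e^{i\nu t}\,d\mu_{f}^{\infty}(\nu)
\end{equation}
with a finite positive measure $\mu_{f}^{\infty}$. This is all that we need to know about $Q_{\infty}$.

\section{Canonical commutation relations for the Unruh modes}\label{secCCR}
Statement (U) already includes the commutation relations. It is nevertheless useful to see where the calculation in Section~7.2 of \cite{Smolyakov} goes wrong. The present section is a mode calculation of the usual formal kind, going back to \cite{Unruh}, and the proofs below do not depend on it.

Let $w_{l}(E,r_{*})$ be the radial solution in the Schwarzschild exterior that is purely outgoing at infinity and behaves as
\begin{equation}\label{wl}
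w_{l}(E,r_{*})\simeq e^{iEr_{*}}+R_{l}(E)\,e^{-iEr_{*}},\qquad r_{*}\to-\infty.
\end{equation}
For negative $E$ we put $w_{l}(-E,r_{*})=\overline{w_{l}(E,r_{*})}$. In the exterior one has
\begin{equation}
e^{-i\omega U}=\int\limits_{-\infty}^{\infty}A(\omega,E)\,e^{-iEu}dE,\qquad
A(\omega,E)=\frac{1}{2\pi\kappa}\left(\frac{\omega}{\kappa}\right)^{\frac{iE}{\kappa}}e^{\frac{\pi E}{2\kappa}}\,\Gamma\left(-\frac{iE}{\kappa}+0\right).
\end{equation}
The radial part of the Unruh mode is therefore
\begin{equation}\label{mode}
\phi_{l\omega}=\frac{1}{r\sqrt{4\pi\omega}}\int\limits_{-\infty}^{\infty}A(\omega,E)\,e^{-iEt}\,w_{l}(E,r_{*})\,dE.
\end{equation}
The pole of $A$ is harmless because $w_{l}=O(E)$ at fixed $r_*$. By \eqref{wl}, near the horizon
\begin{equation}\label{modehor}
\phi_{l\omega}\simeq\frac{e^{-i\omega U}+h_{l}(V/\omega)}{r_{s}\sqrt{4\pi\omega}},\qquad
h_{l}(V/\omega)=\int\limits_{-\infty}^{\infty}A(\omega,E)R_{l}(E)\,(\kappa V)^{-\frac{iE}{\kappa}}dE.
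\end{equation}
Only the first term is kept in \cite{Smolyakov}. The reflected wave $h_{l}$ does vanish as $V\to0$ for each fixed $\omega$. But the commutator contains an integral over $d\omega/\omega$, and this integral is unchanged when $V$ and $\omega$ are rescaled together. Hence the limit $V\to0$ cannot be taken under the integral sign.

To keep the reflected wave, we use
\begin{equation}
\int\limits_{0}^{\infty}\frac{d\omega}{\omega}A(\omega,E)\overline{A(\omega,E')}=\frac{\delta(E-E')}{E\,(1-e^{-2\pi E/\kappa})}
\end{equation}
and $(1-e^{-x})^{-1}+(1-e^{x})^{-1}=1$. Then \eqref{mode} gives, at any two exterior points,
\begin{equation}\label{commup}
\int\limits_{0}^{\infty}d\omega\left(\phi_{l\omega}(x)\overline{\phi_{l\omega}(x')}-\mathrm{c.c.}\right)
=\frac{1}{4\pi rr'}\int\limits_{-\infty}^{\infty}\frac{dE}{E}\,e^{-iE(t-t')}\,w_{l}(E,r_{*})\overline{w_{l}(E,r_{*}')}.
\end{equation}
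This is exactly the contribution of the corresponding Boulware modes. The modes coming from infinity are the same in both expansions. The two commutators thus coincide, and the Boulware one is canonical.

The cancellation can also be seen directly. Put $t=t'$ and insert \eqref{wl} into \eqref{commup}. The terms linear in $R_{l}$ form an odd integrand and drop out. The term with $|R_{l}|^{2}$ contributes to $[\phi(x),\phi(x')]$ the amount
\begin{equation}
-\frac{i}{8\pi^{2}r_{s}^{2}}\sum\limits_{l=0}^{\infty}(2l+1)P_{l}(\cos\alpha)\int\limits_{0}^{\infty}\frac{dE}{E}\,|R_{l}(E)|^{2}\sin\left(E(r_{*}-r_{*}')\right),
\end{equation}
where $\alpha$ is the angle between the points. The modulus of the reflection coefficient is the same from both sides of the barrier. This expression is therefore precisely the negative of the anomaly found in \cite{Smolyakov}.

\section{The Unruh vacuum as the lowest state}\label{secmain}
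\subsection{Wave packets on the horizon}
Let $\mathcal{A}$ be the space of positive frequency profiles
\begin{equation}
a(U,y)=\int\limits_{0}^{\infty}\hat a(\xi,y)\,e^{-i\xi U}d\xi,\qquad\hat a\in C_{0}^{\infty}\left((0,\infty)\times\Sigma\right).
\end{equation}
For $a\in\mathcal{A}$ and a bounded continuous function $b$, the Klein--Gordon product on the past horizon is
\begin{equation}\label{KG}
(a,b)=-2i\int\overline{\partial_{U}a}\;b\;dU\,dA=4\pi\int\limits_{0}^{\infty}\xi\,d\xi\int\limits_{\Sigma}\overline{\hat a}\,\hat b\,dA.
\end{equation}
Test functions are dense in $L^{2}(\xi\,d\xi\,dA)$, so \eqref{QH} can be written as
\begin{equation}\label{sup}
Q_{H}(f)=\sup\limits_{0\neq a\in\mathcal{A}}\frac{|(a,b_{f})|^{2}}{(a,a)}.
\end{equation}

The following lemma uses the idea of Fredenhagen and Haag \cite{FH} that late-time observables probe short distances at the horizon. It is proved in Appendix~A.

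\begin{lemma}\label{lempack}
Let $Q$ be regular on the horizon and let $a\in\mathcal{A}$. There are functions $k_{t}\in C_{0}^{\infty}(M)$, $t\ge0$, such that as $t\to+\infty$
\begin{equation}\label{three}
Q(\bar k_{t})\to0,\qquad C(k_{t},k_{t})\to(a,a),\qquad C(k_{t},f_{t})\to(a,b_{f})
\end{equation}
for every $f\in C_{0}^{\infty}(M)$. (Here $t$ labels the family $k_{t}$, while $f_{t}=f\circ\tau_{-t}$.)
\end{lemma}

Thus $\phi(\bar k_{t})$ is an asymptotic annihilation operator for the given state. The other two limits in \eqref{three} are classical. We will not try to compute the late-time limit of $Q(f_{t})$, which need not exist. Instead we combine these operators with positivity.

\subsection{The lower bound}
\begin{theorem}\label{thmain}
Let $Q$ be a continuous positive form on $C_{0}^{\infty}(M)$ that obeys \eqref{CCR} and is regular on the horizon. Then for every $f\in C_{0}^{\infty}(M)$
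\begin{align}\label{bounda}
&\liminf\limits_{t\to+\infty}Q(f_{t})\ \ge\ Q_{U}(f)-\min\left\{Q_{\infty}(f),Q_{\infty}(\bar f)\right\},\\\label{boundb}
&\liminf\limits_{T\to+\infty}\frac{1}{T}\int\limits_{0}^{T}Q(f_{t})\,dt\ \ge\ Q_{U}(f).
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1.} We first show that
\begin{equation}\label{step1}
m:=\liminf\limits_{t\to+\infty}Q(f_{t})\ \ge\ Q_{H}(f).
\end{equation}
We may assume that $m$ is finite. Take a sequence of times along which $Q(f_{t})\to m$. Along this sequence $Q(\bar f_{t})=Q(f_{t})-C(f,f)$ is bounded.

Fix $a\in\mathcal{A}$ and take $k_{t}$ from Lemma~\ref{lempack}. Then $Q(k_{t})=C(k_{t},k_{t})+Q(\bar k_{t})\to(a,a)$. By \eqref{CCR} and the Cauchy--Schwarz inequality,
\begin{equation}
|C(k_{t},f_{t})|\le\sqrt{Q(k_{t})\,Q(f_{t})}+\sqrt{Q(\bar f_{t})\,Q(\bar k_{t})}.
\end{equation}
The last term tends to zero, so $|(a,b_{f})|^{2}\le(a,a)\,m$. Now \eqref{sup} gives \eqref{step1}.

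\emph{Step 2.} By \eqref{QU}, the right-hand side of \eqref{step1} equals $Q_{U}(f)-Q_{\infty}(f)$. Both $Q$ and $Q_{U}$ obey \eqref{CCR}, and $C$ and $Q_{U}$ are stationary. Hence
\begin{equation}
Q(f_{t})-Q_{U}(f)=Q(\bar f_{t})-Q_{U}(\bar f).
\end{equation}
Applying \eqref{step1} to $\bar f$ therefore gives the lower bound $Q_{U}(f)-Q_{\infty}(\bar f)$ as well. This proves \eqref{bounda}.

\emph{Step 3.} The loss in \eqref{bounda} is small if $f$ contains essentially one sign of frequency, so we split $f$ accordingly. For $g\in C_{0}^{\infty}(\mathbb{R})$ put
\begin{equation}
f^{g}=\int g(s)f_{s}\,ds\in C_{0}^{\infty}(M),\qquad\tilde g(\nu)=\int g(s)e^{i\nu s}ds.
\end{equation}
Let $g_{1},g_{2}$ be supported in $[-L,L]$ and satisfy
\begin{equation}\label{filter}
|\tilde g_{1}(\nu)|^{2}+|\tilde g_{2}(\nu)|^{2}\le1\qquad\text{for all }\nu.
\end{equation}
Consider the Hilbert space defined by $Q$. Let $x(t)$ be the vector $f_{t}$ for $0\le t\le T$, and zero otherwise. For $L\le t\le T-L$, the vector $(f^{g_{j}})_{t}$ equals $\int g_{j}(s)\,x(t+s)\,ds$. Plancherel's theorem and \eqref{filter} give
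\begin{equation}
\int\limits_{0}^{T}Q(f_{t})\,dt\ \ge\ \sum\limits_{j=1}^{2}\int\limits_{L}^{T-L}Q\left((f^{g_{j}})_{t}\right)dt.
\end{equation}
We divide by $T$ and apply \eqref{bounda} to both terms on the right:
\begin{equation}\label{step3}
\liminf\limits_{T\to+\infty}\frac{1}{T}\int\limits_{0}^{T}Q(f_{t})\,dt\ \ge\ Q_{U}(f^{g_{1}})+Q_{U}(f^{g_{2}})-Q_{\infty}\left(\overline{f^{g_{1}}}\right)-Q_{\infty}(f^{g_{2}}).
\end{equation}
By Bochner's theorem, $Q_{U}(f,f_{t})=\int e^{i\nu t}d\mu_{f}(\nu)$ with a positive measure of total mass $Q_{U}(f)$. Together with \eqref{spec}, this turns the right-hand side of \eqref{step3} into
\begin{equation}\label{step3b}
\int\limits_{\mathbb{R}}\left(|\tilde g_{1}|^{2}+|\tilde g_{2}|^{2}\right)d\mu_{f}
-\int\limits_{(0,\infty)}|\tilde g_{1}(-\nu)|^{2}d\mu_{\bar f}^{\infty}(\nu)
-\int\limits_{(0,\infty)}|\tilde g_{2}(\nu)|^{2}d\mu_{f}^{\infty}(\nu).
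\end{equation}

It remains to choose the filters. Take continuous functions $p_{n},q_{n}$ with values in $[0,1]$. Let $p_{n}=1$ on $[3/n,n]$, with support in $[2/n,n+1]$, and let $q_{n}=1$ on $[-n,0]$, with support in $[-n-1,1/n]$. Fourier transforms of test functions are uniformly dense in the continuous functions that vanish at infinity. We approximate $p_{n}$ and $q_{n}$ by such transforms to within $1/n$ and divide by $1+2/n$. The resulting pairs $g_{1},g_{2}$ obey \eqref{filter}. As $n\to\infty$, the functions $\tilde g_{1}$ and $\tilde g_{2}$ converge pointwise to the indicator functions of $(0,\infty)$ and $(-\infty,0]$ respectively. By dominated convergence, \eqref{step3b} tends to $Q_{U}(f)$. This proves \eqref{boundb}.
\end{proof}

\subsection{Stationary states and uniqueness of the vacuum}
We recall the standard description of quasi-free states \cite{MV,KW}. Given a two-point function $Q$, complete the test functions in the scalar product
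\begin{equation}
s(f,h)=\tfrac{1}{2}\left(Q(f,h)+Q(\bar h,\bar f)\right),
\end{equation}
after dividing out null vectors. Then
\begin{equation}
C(f,h)=2s(f,Jh),\qquad Q(f,h)=s\left(f,(1+J)h\right),
\end{equation}
where $J$ is self-adjoint, $\|J\|\le1$, and $J$ anticommutes with complex conjugation. The quasi-free state defined by $Q$ is a Fock vacuum if and only if $|J|=1$.

The next lemma is essentially due to Kay \cite{Kay}. We include the short proof.

\begin{lemma}\label{lemKay}
Let $Q$ be the two-point function of a Fock vacuum. If a state has a two-point function $Q'$ with $Q'(f)\le Q(f)$ for all $f$, then it is this Fock vacuum.
\end{lemma}

\begin{proof}
The operators $\Pi_{\pm}=(1\pm J)/2$ are complementary projections. We have $Q(f)=2\|\Pi_{+}f\|^{2}$ and $Q(\bar f)=2\|\Pi_{-}f\|^{2}$. Given $f$, choose test functions $h_{n}\to\Pi_{-}f$. Then $Q(h_{n})\to0$ and $Q(\bar f-\bar h_{n})\to0$, and the same holds for $Q'$.

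Let $X$ be a polynomial in the field. In either state, the Cauchy--Schwarz inequality gives $\langle X\phi(h_{n})\rangle\to0$ and $\langle\phi(f-h_{n})X\rangle\to0$. Hence
\begin{equation}
\langle X\phi(f)\rangle=\lim\limits_{n\to\infty}\left\langle[X,\phi(f-h_{n})]\right\rangle.
\end{equation}
The commutator has lower degree than $X\phi(f)$. The two states agree by induction on the degree.
\end{proof}

\begin{theorem}\label{thunique}
The following statements hold on $M$.
\begin{itemize}
\item[(a)] Every stationary state regular on the horizon has $Q(f)\ge Q_{U}(f)$ for all $f$. Equality for all $f$ holds only in the Unruh vacuum.
\item[(b)] The Unruh vacuum is a Fock vacuum. It is the only stationary Fock vacuum that is regular on the horizon.
\item[(c)] The two-point functions of stationary Hadamard states are exactly the sums $Q_{U}+D$, where $D(x,x')$ is a smooth, real, symmetric, stationary kernel of positive type that solves the field equation in both arguments.
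\end{itemize}
\end{theorem}

\begin{proof}
The inequality in (a) is \eqref{boundb} for a stationary form.

Next, let $s$ and $J$ belong to $Q_{U}$, and define
\begin{equation}
\tilde Q(f,h)=s\left(f,(|J|+J)h\right).
\end{equation}
This form is positive. It obeys \eqref{CCR}, because $\tilde Q(\bar h,\bar f)=s(f,(|J|-J)h)$. It is stationary, because $J$ commutes with time translations. Finally $\tilde Q\le Q_{U}$, so $\tilde Q$ is continuous and regular on the horizon. Theorem~\ref{thmain} now gives $\tilde Q\ge Q_{U}$. Hence $|J|=1$, and the Unruh vacuum is a Fock vacuum. The case of equality in (a) follows from Lemma~\ref{lemKay}.

Let $Q$ belong to a stationary Fock vacuum regular on the horizon. Then $Q_{U}\le Q$ by (a). Lemma~\ref{lemKay}, applied with $Q'=Q_{U}$, shows that the two states coincide. This proves (b).

For a stationary Hadamard state, $D=Q-Q_{U}$ is a smooth, real, symmetric, stationary solution in both arguments, and it is of positive type by (a). Conversely, for any such $D$ the form $Q_{U}+D$ is positive and obeys \eqref{CCR}. It therefore defines a stationary quasi-free Hadamard state. This proves (c).
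\end{proof}

Part (b) answers the question of \cite{Smolyakov} about the choice of modes, for the region $V>0$. Any complete set of modes whose vacuum is stationary and regular on the horizon gives the Unruh vacuum. Even the absence of incoming particles is a conclusion here, and not an assumption. There is no conflict with the other two familiar states. The Boulware vacuum is not regular on the horizon, and the Hartle--Hawking state is mixed when restricted to $M$.

\subsection{Energy density}
Now let the state be Hadamard on $M$, but not necessarily stationary. Let $D=Q-Q_{U}$ and $D_{t}(x,x')=D(\tau_{t}x,\tau_{t}x')$. For a real differential operator $P$, the function
\begin{equation}
\Delta_{t}(x)=\left.(P\otimes P)D_{t}(x,x')\right|_{x'=x}
\end{equation}
is the excess of $\langle(P\phi)^{2}\rangle$ over its Unruh value, for the observable translated by the time $t$. It has no renormalization ambiguity. The choice $P=1$ gives $\langle\phi^{2}\rangle$. The energy density in an orthonormal frame $e_{0},\dots,e_{3}$ is
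\begin{equation}
T_{ab}\,e_{0}^{a}e_{0}^{b}=\frac{1}{2}\sum\limits_{\mu=0}^{3}(e_{\mu}^{a}\partial_{a}\phi)^{2},
\end{equation}
which is a sum of such squares.

\begin{theorem}\label{thenergy}
Let $\Gamma$ be an open subset of $M$ with its volume measure, or an embedded timelike curve in $M$ with its proper time. For a real $\eta\in C_{0}^{\infty}(\Gamma)$ put $I(t)=\int_{\Gamma}\eta^{2}\Delta_{t}$. Then every Hadamard state on $M$ satisfies
\begin{equation}\label{QEI}
\liminf\limits_{T\to+\infty}\frac{1}{T}\int\limits_{0}^{T}I(t)\,dt\ \ge\ 0.
\end{equation}
If $Q_{\infty}=0$, then also $\liminf_{t\to+\infty}I(t)\ge0$. The same statements hold for the energy density in any smooth orthonormal frame.
\end{theorem}

\begin{proof}
We use the Fourier decomposition of Fewster \cite{Fewster} and Fewster and Smith \cite{FS}. Let $n=4$ or $n=1$ be the dimension of $\Gamma$. By a partition of unity made of squares, we may assume that $\eta$ is supported in one chart of $\Gamma$ in which $\partial_{0}$ is timelike and future directed. We absorb the square root of the density of the measure into $\eta$. For $p\in\mathbb{R}^{n}$, define $F_{p}$ by
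\begin{equation}
\int F_{p}\,\psi\;d\mathrm{vol}=\int\limits_{\Gamma}\eta\,e^{ip\cdot x}\,P\psi\;d^{n}x\qquad\text{for all }\psi\in C^{\infty}(M).
\end{equation}
Since $D_{t}$ is smooth, Fourier inversion gives $I(t)=(2\pi)^{-n}\int D_{t}(F_{p})\,d^{n}p$. Since $D_{t}$ is symmetric and $F_{-p}=\bar F_{p}$, the integrand is even in $p$. Thus
\begin{equation}\label{half}
I(t)=\frac{2}{(2\pi)^{n}}\int\limits_{p_{0}\ge0}D_{t}(F_{p})\,d^{n}p,\qquad D_{t}(F_{p})=Q\left((F_{p})_{t}\right)-Q_{U}(F_{p}).
\end{equation}

Let $n=4$. Then $F_{p}$ is a test function. A nonzero covector with $p_{0}\ge0$ is never past-directed null, so by \eqref{decay} the function $Q_{U}(F_{p})$ decays rapidly on this half-space. The integrand in \eqref{half} is therefore bounded below by the integrable function $-Q_{U}(F_{p})$, which does not depend on $t$. For each $p$, its time average has a nonnegative lower limit by \eqref{boundb}. Fatou's lemma gives \eqref{QEI}. If $Q_{\infty}=0$, we use \eqref{bounda} in place of \eqref{boundb}.

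Let $n=1$. Then $F_{p}$ is a distribution supported on the curve. It is shown in \cite{Fewster} that Hadamard two-point functions can be evaluated on it and remain positive, and that $Q_{U}(F_{p})$ decays rapidly as $p\to+\infty$. So we again have an integrable lower bound.

To apply Theorem~\ref{thmain} in this case, note that the wavefront set of $F_{p}$ contains no null covectors. Hence $GF_{p}$ is smooth, by propagation of singularities. Let $\zeta$ be a smooth function that vanishes to the past of one Cauchy surface of $M$ and equals one to the future of another. Then $F_{p}'=\Box(\zeta\,GF_{p})$ is a test function, and
\begin{equation}
F_{p}-F_{p}'=\Box\left(G_{ret}F_{p}-\zeta\,GF_{p}\right),
\end{equation}
where the distribution in brackets has compact support in $M$. As $D_{t}$ is a smooth solution in both arguments, $D_{t}(F_{p})=D_{t}(F_{p}')$. We apply Theorem~\ref{thmain} to $F_{p}'$ and conclude as before.

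The statement about the energy density follows by adding four such inequalities.
\end{proof}

\section{Uniformly accelerated reference frame in four dimensions}\label{secRindler}
Let us verify (U) in Minkowski spacetime. With $F(k)=\int e^{ik\cdot x}f\,d^{4}x$, we have
\begin{equation}
Gf(x)=i\int\frac{d^{3}k}{(2\pi)^{3}\,2|\vec k|}\left(e^{-ik\cdot x}F(k)-e^{ik\cdot x}F(-k)\right).
\end{equation}
On $V=0$ the phase is $k\cdot x=\xi U-\vec k_{\perp}\cdot\vec y$, where $\xi=(|\vec k|+k_{X})/2$. This is positive for almost all $\vec k$, and $d^{3}k/|\vec k|=d\xi\,d^{2}k_{\perp}/\xi$. Thus, for $\xi>0$,
\begin{equation}
\hat b_{f}(\xi,y)=\frac{i}{(2\pi)^{3}\,2\xi}\int e^{i\vec k_{\perp}\cdot\vec y}F(k)\,d^{2}k_{\perp}.
\end{equation}
Plancherel's theorem in $y$ turns \eqref{QH} into
\begin{equation}
Q_{H}(f)=\int\frac{d\xi\,d^{2}k_{\perp}}{(2\pi)^{3}\,2\xi}\,|F(k)|^{2}=\int\frac{d^{3}k}{(2\pi)^{3}\,2|\vec k|}\,|F(k)|^{2}.
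\end{equation}
This is the two-point function of the Minkowski vacuum. So (U) holds with $Q_{\infty}=0$.

By Theorem~\ref{thunique}, the Minkowski vacuum is the only boost-invariant Fock vacuum on $T+X>0$ that is regular on the horizon. The absence of a separate Unruh vacuum, inferred in \cite{Smolyakov} from the structure of the Rindler modes, therefore holds for any choice of modes. Mixed states do not help. By Theorem~\ref{thunique}(c), every boost-invariant Hadamard state has $\langle T_{VV}\rangle\ge0$ on the horizon, so none of them shows a net emission from it.

Theorem~\ref{thenergy} gives more. Let $\varrho(\sigma)$ be the expectation value of the normal-ordered energy density seen by the observer
\begin{equation}
T=\kappa^{-1}\sinh(\kappa\sigma),\qquad X=\kappa^{-1}\cosh(\kappa\sigma).
\end{equation}
In every Hadamard state on $T+X>0$, and in particular in every Hadamard state on Minkowski spacetime,
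\begin{equation}\label{accel}
\liminf\limits_{t\to+\infty}\int\eta(\sigma-t)^{2}\,\varrho(\sigma)\,d\sigma\ \ge\ 0
\end{equation}
for every real $\eta\in C_{0}^{\infty}(\mathbb{R})$. No long-time average is needed, and the window $\eta$ may be arbitrarily short.

For comparison, the quantum energy inequality of Fewster and Pfenning \cite{FP} bounds the long-time average of $\varrho$ below by $-11\kappa^{4}/(480\pi^{2})$. That value is attained by the Rindler vacuum \cite{FP,FT}, and so cannot be improved for states that are Hadamard only inside the wedge. Inequality \eqref{accel} shows that the sharp bound is zero once the state is Hadamard across the horizon.

\section{Four-dimensional black holes}\label{secBH}
\subsection{Stress tensor in stationary states}
Consider a stationary Hadamard state. By Theorem~\ref{thunique}(c), $D$ is a smooth real kernel of positive type. Hence
\begin{equation}
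D(x,x')=\Phi(x)\cdot\Phi(x'),
\end{equation}
where $\Phi$ is a smooth function on $M$ with values in a real Hilbert space, and $\Box\Phi=0$. The renormalized expectation values differ from those of the Unruh vacuum by
\begin{equation}\label{DT}
\Delta\langle\phi^{2}\rangle=\|\Phi\|^{2},\qquad
\Delta\langle T_{ab}\rangle=\partial_{a}\Phi\cdot\partial_{b}\Phi-\tfrac{1}{2}\,g_{ab}\,\partial^{c}\Phi\cdot\partial_{c}\Phi.
\end{equation}
The second expression is a sum of stress tensors of classical scalar fields, so it is conserved and obeys the dominant energy condition. Thus, at every point of $M$ and for every observer, the Unruh vacuum has the lowest energy density among stationary Hadamard states. This holds for Schwarzschild and Kerr black holes alike.

\subsection{Luminosity of a Schwarzschild black hole}
In ingoing coordinates the metric on $M$ is
\begin{equation}
ds^{2}=\beta\,dv^{2}-2\,dv\,dr-r^{2}d\Omega^{2},\qquad\beta=1-\frac{r_{s}}{r}.
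\end{equation}
Let $L$ be the outward flux of Killing energy through a sphere. In a stationary state it does not depend on the sphere. In the Unruh vacuum it has Hawking's value \cite{Hawking,Candelas},
\begin{equation}
L_{U}=\frac{1}{2\pi}\sum\limits_{l=0}^{\infty}(2l+1)\int\limits_{0}^{\infty}\frac{\left(1-|R_{l}(E)|^{2}\right)E}{e^{4\pi r_{s}E}-1}\,dE.
\end{equation}

\begin{theorem}\label{thlum}
Consider a stationary Hadamard state on the Schwarzschild region $M$.
\begin{itemize}
\item[(a)] Its luminosity obeys $L\le L_{U}$. Equality holds if and only if $D(x,x')$ is independent of $v$ and $v'$, that is, $D$ describes a static classical background.
\item[(b)] If $\langle\phi^{2}\rangle$ has its Unruh value everywhere on the horizon, or everywhere in some shell $r_{1}<r<r_{2}$, then the state is the Unruh vacuum.
\end{itemize}
\end{theorem}

\begin{proof}
We need a uniqueness property. Let $\Psi$ be a smooth solution on $M$ with values in a real Hilbert space, such that $\Psi(x)\cdot\Psi(x')$ is stationary. We claim that $\Psi=0$ if it vanishes on the horizon or in a shell.

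Put $\psi=r\oint Y_{lm}\Psi\,d\Omega$, with a real spherical harmonic $Y_{lm}$. Then
\begin{equation}
2\,\partial_{v}\partial_{r}\psi+\partial_{r}(\beta\,\partial_{r}\psi)=q\,\psi,\qquad q=\frac{l(l+1)}{r^{2}}+\frac{r_{s}}{r^{3}}.
\end{equation}
By stationarity, $\|\psi\|$ and $\|\partial_{r}\psi\|$ depend only on $r$. Take the scalar product of the equation with $\beta\,\partial_{r}\psi$. The first term gives $\beta\,\partial_{v}\|\partial_{r}\psi\|^{2}=0$, and we obtain
\begin{equation}\label{gron}
\left|\frac{d}{dr}\|\beta\,\partial_{r}\psi\|\right|\le q\,\|\psi\|
\end{equation}
almost everywhere. Now integrate \eqref{gron} from $r_{s}$, where $\beta$ has a simple zero. On any compact interval of $r>0$ containing $r_s$ we get
\begin{equation}
\|\partial_{r}\psi(r)\|\le\mathrm{const}\cdot\max\limits_{r'\text{ between }r_{s}\text{ and }r}\|\psi(r')\|.
\end{equation}
If $\psi(r_{s})=0$, Gronwall's inequality gives $\psi=0$ on both sides of the horizon. If $\psi$ vanishes in a shell, then \eqref{gron} and Gronwall's inequality show that it vanishes up to $r_{s}$, and we are back in the first case. This proves the claim.

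By \eqref{DT},
\begin{equation}
L-L_{U}=-r^{2}\oint\partial_{v}\Phi\cdot\left(\partial_{v}\Phi+\beta\,\partial_{r}\Phi\right)d\Omega.
\end{equation}
This is independent of $r$, so we may evaluate it on the horizon:
\begin{equation}
L-L_{U}=-r_{s}^{2}\oint\|\partial_{v}\Phi\|^{2}d\Omega\ \le\ 0.
\end{equation}
Equality means that $\partial_{v}\Phi=0$ on the horizon. By the claim for $\Psi=\partial_{v}\Phi$, this is equivalent to $\partial_{v}\Phi=0$ everywhere. This proves (a).

In case (b), the claim for $\Psi=\Phi$ gives $D=0$. The state is then the Unruh vacuum by Theorem~\ref{thunique}(a).
\end{proof}

\subsection{Kerr black hole}
For a rotating black hole, the role of the luminosity is played by a different combination of fluxes. Let $K$ be the outward flux of angular momentum, and let $\ell=\partial_{t}+\Omega_{H}\partial_{\varphi}$ be the Killing field that generates the horizon. Evaluating the conserved flux of $\Delta\langle T_{ab}\rangle\ell^{b}$ on the horizon, we find
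\begin{equation}
(L-\Omega_{H}K)-(L_{U}-\Omega_{H}K_{U})=-\oint\|\ell^{a}\partial_{a}\Phi\|^{2}dA\ \le\ 0.
\end{equation}
By the first law of black hole mechanics, $L-\Omega_{H}K$ is proportional to the rate at which the horizon area decreases, to first order in the back reaction. Among stationary Hadamard states, this rate is therefore largest in the Unruh vacuum.

\section{Conclusion}
The theory providing the Unruh vacuum of a four-dimensional Schwarzschild black hole obeys the canonical commutation relations. The anomaly found in \cite{Smolyakov} is cancelled by the reflected part of the Unruh modes. Moreover, the choice of modes is forced: the Unruh vacuum is the only stationary Fock vacuum regular on the future horizon.

Uniqueness is a consequence of an inequality that holds for all states regular on the horizon. It says that the Unruh vacuum has the smallest time-averaged two-point function. In this sense the Unruh vacuum is the ground state of the black hole spacetime, although it carries a flux of energy and no Killing field is timelike everywhere. The inequality leads to sharp bounds on the energy density and on the luminosity. For a uniformly accelerated observer it leads to \eqref{accel}.

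The results have some limitations. The bounds for non-stationary states are asymptotic, and no rate is obtained. The bound on the luminosity is proved only for stationary states. Its extension to time averages in arbitrary Hadamard states would need estimates on the horizon that are uniform in the angular momentum, and it remains open. Finally, only the free massless scalar field in the region $V>0$ has been considered.

\section*{Appendix A: Construction of the wave packets}
\addcontentsline{toc}{section}{Appendix A: Construction of the wave packets}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
Here we prove Lemma~\ref{lempack}. Put $\lambda=e^{\kappa t}$.

\paragraph{Cutoffs.} Let $\Sigma_{0}\subset\Sigma$ be a compact set containing the $y$-supports of all the profiles $a(U,\rho_{-t}y)$. Such a set exists because either $\Sigma$ is compact or $\rho_{t}$ is trivial. Choose a real $\vartheta\in C_{0}^{\infty}((0,\infty))$ that rises from $0$ to $1$ on a short closed interval $I_{-}$ around $V_{0}$, stays equal to $1$, and returns to $0$ on a later, disjoint closed interval $I_{+}$. Choose a real $\chi\in C_{0}^{\infty}((-\varepsilon,\varepsilon))$ equal to $1$ near zero. Put
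\begin{equation}
Z_{\pm}=\{|U|\le\varepsilon,\ V\in I_{\pm},\ y\in\Sigma_{0}\}.
\end{equation}
If $I_{-}$ and $\varepsilon$ are small enough, then $\varepsilon V<c$ on the support of $\vartheta$, and
\begin{equation}\label{causal}
Z_{-}\subset\mathcal{O},\qquad Z_{-}\cap J^{+}(Z_{+})=\emptyset.
\end{equation}
Indeed, a causal curve joining two points of the horizon $U=0$ runs along a generator. This gives the second relation for $\varepsilon=0$. It persists for small $\varepsilon$, because the causal relation of a globally hyperbolic spacetime is closed.

\paragraph{Approximate solutions.} Define
\begin{equation}
\psi_{t}(U,y)=\chi(U)\,a(\lambda U,\rho_{-t}y).
\end{equation}
We write $O_{*}$ for any function that is supported in a fixed compact subset of $M$ and bounded by $\mathrm{const}\cdot(1+\lambda|U|)^{-2}$. Its $L^{1}$ norm is $O(\lambda^{-1})$ and its $L^{2}$ norm is $O(\lambda^{-1/2})$. Note that $a$ is a Schwartz function of its first argument.

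Let $y^{A}$ be local coordinates on $\Sigma$. Boost invariance gives, for $U\ne0$,
\begin{equation}
g^{UU}(U,V,y)=U^{2}\,g^{UU}(\mathrm{sign}\,U,|U|V,y),
\end{equation}
and similar relations, with one factor of $|U|$, for $g^{UA}$ and $\Box U$. On compact sets we therefore have
\begin{equation}\label{coeff}
g^{UU}=O(U^{2}),\qquad g^{UA}=O(U),\qquad\Box U=O(U).
\end{equation}
The density $\sqrt{|g|}\,g^{UV}$ is boost invariant. On $U=0$ it is thus equal to its value at $U=V=0$, which gives
\begin{equation}\label{dens}
\sqrt{|g|}\,g^{UV}=\sqrt{\det\gamma}+O(U).
\end{equation}

The function $\psi_{t}$ does not depend on $V$. The only terms of $\Box\psi_{t}$ containing $U$-derivatives are $g^{UU}\partial_{U}^{2}\psi_{t}$, $2g^{UA}\partial_{U}\partial_{A}\psi_{t}$ and $(\Box U)\partial_{U}\psi_{t}$. By \eqref{coeff}, each factor of $\lambda$ comes with a factor of $U$. Hence
\begin{equation}
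r_{t}:=\vartheta\,\Box\psi_{t}=O_{*}.
\end{equation}
Now write
\begin{equation}\label{split}
\Box(\vartheta\psi_{t})=k_{t}+k_{t}'+r_{t},\qquad k_{t}+k_{t}'=2g^{Vb}\,\vartheta'\,\partial_{b}\psi_{t}+(\Box\vartheta)\,\psi_{t},
\end{equation}
where $k_{t}$ is the part supported in $Z_{-}$ and $k_{t}'$ is the part supported in $Z_{+}$. This defines the functions $k_{t}$ of the lemma. Let $\dot a$ denote the derivative of $a$ with respect to its first argument. By \eqref{dens}, for $V\in I_{-}$
\begin{equation}\label{kt}
k_{t}\,d\mathrm{vol}=\left(2\lambda\,\vartheta'(V)\,\chi(U)\,\dot a(\lambda U,\rho_{-t}y)+O_{*}\right)dU\,dV\,dA.
\end{equation}

\paragraph{The first limit.} By \eqref{split} and the definition of $\mathcal{A}$,
\begin{equation}
\bar k_{t}=\lambda\int\chi_{t,\xi}\,e^{i\lambda\xi U}d\xi.
\end{equation}
Here $\xi$ runs over a compact subset of $(0,\infty)$, and the functions $\chi_{t,\xi}$ lie in a bounded subset of $C_{0}^{\infty}(\mathcal{O})$. Regularity on the horizon and the triangle inequality for the seminorm $\sqrt{Q}$ give $Q(\bar k_{t})=O(\lambda^{-\infty})$.

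\paragraph{The second limit.} The operators $G_{ret}$ and $G_{adv}$ are real and are transposes of each other. Hence
\begin{equation}
C(k_{t},k_{t})=2\,\mathrm{Im}\,z_{t},\qquad z_{t}=\int\bar k_{t}\,G_{ret}k_{t}\;d\mathrm{vol}.
\end{equation}
Since $\vartheta\psi_{t}$ has compact support, \eqref{split} implies $\vartheta\psi_{t}=G_{ret}(k_{t}+k_{t}'+r_{t})$. By \eqref{causal}, $G_{ret}k_{t}'$ vanishes on $Z_{-}$. Thus
\begin{equation}\label{zt}
z_{t}=\int\bar k_{t}\,\vartheta\psi_{t}\;d\mathrm{vol}-\int\bar k_{t}\,G_{ret}r_{t}\;d\mathrm{vol}.
\end{equation}
The function $k_{t}$ is obtained from $\psi_{t}$ by a fixed first-order operator. In the last term we integrate by parts once and use the standard local energy estimate for $G_{ret}$. The modulus of that term is then at most
\begin{equation}
\mathrm{const}\cdot\|\psi_{t}\|_{L^{2}(Z_{-})}\|G_{ret}r_{t}\|_{H^{1}(Z_{-})}\le\mathrm{const}\cdot\|\psi_{t}\|_{L^{2}(Z_{-})}\|r_{t}\|_{L^{2}}=O(\lambda^{-1}).
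\end{equation}
In the first term of \eqref{zt} we insert \eqref{kt} and change variables to $s=\lambda U$ and $\rho_{-t}y$. Using $2\int_{I_{-}}\vartheta\vartheta'\,dV=1$ and \eqref{KG}, we get
\begin{equation}
z_{t}\to\int\overline{\dot a}\;a\;ds\,dA=\frac{i}{2}\,(a,a).
\end{equation}
Hence $C(k_{t},k_{t})\to(a,a)$.

\paragraph{The third limit.} We have $Gf_{t}(U,V,y)=Gf(\lambda U,V/\lambda,\rho_{-t}y)$. By (B), this is bounded on $Z_{-}$ uniformly in $t\ge0$. Formula \eqref{kt} and the same change of variables give
\begin{equation}
C(k_{t},f_{t})=-2i\int\limits_{I_{-}}dV\,\vartheta'(V)\int\chi(s/\lambda)\,\overline{\dot a(s,y)}\;Gf(s,V/\lambda,y)\,ds\,dA+O(\lambda^{-1}).
\end{equation}
The solution $Gf$ is smooth on $N$, so $Gf(s,V/\lambda,y)\to b_{f}(s,y)$. Since $\int_{I_{-}}\vartheta'\,dV=1$, dominated convergence gives $C(k_{t},f_{t})\to(a,b_{f})$. This completes the proof of Lemma~\ref{lempack}.

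\section*{Appendix B: Boundedness near the past horizon}
\addcontentsline{toc}{section}{Appendix B: Boundedness near the past horizon}
Here we check property (B). In Minkowski spacetime it follows from the Fourier representation of $Gf$ in Section~\ref{secRindler}.

For a black hole, first consider the part $U\le0$ of the set in (B). Smooth solutions of the wave equation with compactly supported data are uniformly bounded in the exterior, up to and including the horizon. This was proved in \cite{KWstab} for Schwarzschild and in \cite{DRSR} for subextremal Kerr. The estimate toward the past follows from the one toward the future by the isometry $(t,\varphi)\to(-t,-\varphi)$.

Now consider the part $U>0$. On $V>0$, the Kerr--Schild time $\kappa^{-1}\ln V-r$ has a timelike gradient and increases toward the future. By symmetry, the same is true of $\kappa^{-1}\ln U-r$ on $U>0$. Also, $r$ is bounded on the set in (B) and on the support of $f$. So a point of this set with $U>0$ that lies in $J^{+}(\mathrm{supp}\,f)$ has $V$ bounded below by a positive constant. If instead it lies in $J^{-}(\mathrm{supp}\,f)$, then it has $U$ bounded above. In both cases it belongs to a fixed compact subset of $N$, where the smooth function $Gf$ is bounded. At all other points $Gf$ vanishes.

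\end{document}
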